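\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Sn{{\mathbf S}_n}
\def\An{{\mathbf A}_n}
\def\GG{{\mathbf G}}
\def\RR{{\mathfrak R}}
\def\CC{{\mathcal C}}
\def\gl{{\mathfrak g}}
\def\ml{{\mathfrak m}}
\def\al{{\mathfrak a}}
\def\spl{{\mathfrak{sp}}}
\def\Perm{\mathrm{Perm}}
\def\Gal{\mathrm{Gal}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\GSp{\mathrm{GSp}}
\def\Sym{\mathrm{Sym}}
\def\dv{\mathrm{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Jacobians of pre-image curves]
{Endomorphisms of jacobians of quadratic pre-image curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

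\begin{abstract}
Let $f_c(x)=x^2+c$, let $a$ be a rational number, and let $J_N$ be the jacobian of the
$N$th pre-image curve $f_c^N(x)=a$ in the $(x,c)$-plane. Under three explicit local
conditions on $a$, which do not depend on $N$, we prove that for every $N\ge 3$ the
jacobian $J_N$ is isogenous to a product of exactly $N-2$ absolutely simple abelian
varieties, each with endomorphism ring $\Z$. All its $\ell$-adic monodromy groups are as
large as this decomposition allows. The conditions hold for $a=m+1/4$ whenever $m\ge2$ is an
integer and $2m+1$ is not a square. The decomposition remains valid for transcendental $a$
and, for given $N$, for all but finitely many algebraic $a$ of bounded degree.

2020 Math. Subj. Class: Primary 14H40; Secondary 11G10, 11G30, 37P45
\end{abstract}

\maketitle

\section{Definitions and statements}
\label{one}

We write $\bar K$ for an algebraic closure of a field $K$ of characteristic zero, $\Gal(K)$ for
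$\Gal(\bar K/K)$, and $v_p$ for the $p$-adic valuation with $v_p(p)=1$. For an abelian variety $A$
over $K$, the rings of its endomorphisms over $K$ and over $\bar K$ are denoted by $\End_K(A)$ and
$\End(A)$. Its $2$-torsion subgroup is $A[2]$, its $\ell$-adic Tate module is $T_\ell(A)$, and
$V_\ell(A)=T_\ell(A)\otimes\Q_\ell$.

Let $f_c(x)=x^2+c$, and let $f_c^k$ be its $k$th iterate. The orbit of the critical point is
given by the monic polynomials
$$y_k(c)=f_c^k(0)\in\Z[c],\qquad y_1=c,\quad y_{k+1}=y_k^2+c,$$
of degree $n_k=2^{k-1}$. Fix $a\in K$ and let $\RR_k\subset\bar K$ be the set of roots of $y_k-a$.
Suppose that $y_k-a$ has no multiple roots for $k\le N$. The $N$th {\sl pre-image curve}
$X_N=X_N(a)$ is the smooth projective model of the plane curve $f_c^N(x)=a$. Its function field is
$$K(c,x_1,\dots,x_N),\qquad x_0=a,\quad x_k^2+c=x_{k-1}.$$

These curves were introduced in \cite{Seven} as dynamical analogues of modular curves.
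By \cite[Prop. 2.1, Lemma 3.1, Theorem 3.2]{Seven}, the plane curve is smooth, and $X_N$ is
geometrically irreducible of genus $(N-3)2^{N-2}+1$. Moreover, for $N\ge2$ the natural double cover
$$\pi_N:X_N\to X_{N-1}$$
is ramified exactly at the $n_N$ points with $x_N=0$, $c\in\RR_N$. Let $J_N$ be the jacobian of
$X_N$ and $P_N\subset J_N$ the Prym variety of $\pi_N$. Since $X_2$ has genus $0$, there is a
$K$-isogeny
$$J_N\sim P_3\times P_4\times\dots\times P_N,\qquad \dim P_k=(k-2)2^{k-3}. \eqno(1)$$
The action of $\Gal(K)$ on $V_\ell(J_N)$ respects (1) and the Weil pairings. It therefore takes
values in the connected algebraic group
$$\GG_{N,\ell}\subset\prod_{k=3}^N\GSp(V_\ell(P_k))$$
of tuples of symplectic similitudes with a common multiplier.

Jacobians of classical modular curves carry large algebras of Hecke operators. It is natural to ask
whether $J_N$ has any endomorphisms besides those visible in (1), and in particular whether the
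factors $P_k$ are simple. The elliptic curve $J_3$ was studied in \cite{FHS,HHK}, and Faber, Hutz and
Stoll \cite{FHS} examined the fivefold $J_4$ for $a=0$ in detail. To our knowledge, no answer
valid for all $N$ was known for any value of $a$, even a transcendental one. Related work includes
the decomposition of the jacobians of the hyperelliptic curves $y^2=f_c^N(x)$ by Hindes \cite{Hindes}, and
Alexandrou's results \cite{Alexandrou} on Prym varieties attached to very general curves in a linear
system on a surface. For the curves $y^p=f(x)$, Zarhin \cite{ZarhinMRL,ZarhinMMJ,ZarhinMZ} showed how to
exclude extra endomorphisms when the Galois group of $f$ is large.

In this paper we answer the question, for all $N$ at once, for an explicit set of rational numbers $a$.

\begin{defn}
A rational number $a$ is {\sl admissible} if it satisfies the following conditions.
\begin{itemize}
\item[(A1)] $v_2(4a-1)\ge2$.
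\item[(A2)] There is an odd prime $r$ such that $v_r(4a+1)$ is positive and odd.
\item[(A3)] Either $a>2$, or there is an odd prime $p$ such that $v_p(a)$ is negative and odd.
\end{itemize}
\end{defn}

\begin{thm}
\label{main}
Let $a\in\Q$ be admissible. Then none of the polynomials $y_k-a$ has a multiple root, and for every
$N\ge3$ the following hold.
\begin{itemize}
\item[(i)] $\End(P_N)=\Z$. In particular, (1) is the decomposition of $J_N$ into absolutely
simple factors, and $\End(J_N)\otimes\Q\cong\Q^{N-2}$.
\item[(ii)] For every prime $\ell$, the image of $\Gal(\Q)$ in $\GL(V_\ell(J_N))$ is an open
subgroup of $\GG_{N,\ell}(\Q_\ell)$. The Mumford--Tate conjecture holds for $J_N$.
\end{itemize}
\end{thm}

\begin{rem}
By weak approximation, the admissible numbers are dense in $\R$.
\end{rem}

If $a=m+1/4$ with $m\in\Z$, then $4a-1=4m$ and $4a+1=2(2m+1)$. This gives the following special case.

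\begin{cor}
\label{integers}
Let $m\ge2$ be an integer such that $2m+1$ is not a square, and let $a=m+1/4$. Then the conclusions
of Theorem \ref{main} hold for all $N\ge3$.
\end{cor}

\begin{ex}
Let $a=9/4$. Then $P_3,P_4,P_5,P_6,\dots$ are abelian varieties over $\Q$ of dimensions
$1,4,12,32,\dots$, all with endomorphism ring $\Z$. For instance, the jacobian of the genus $49$ curve
$f_c^6(x)=9/4$ has exactly four simple factors over $\C$.
\end{ex}

One good fibre determines the generic one, and we deduce the following result.

\begin{thm}
\label{generic}
Let $N\ge3$ and $D\ge1$ be integers. Then $\End(P_k)=\Z$ for $3\le k\le N$ for every
transcendental $a\in\C$, and for all but finitely many algebraic numbers $a$ of degree at most $D$.
\end{thm}

\begin{rem}
The finite exceptional set in Theorem \ref{generic} depends on $N$, so a statement of this kind does
not by itself produce an algebraic $a$ that works at all levels. Theorem \ref{main} does not cover
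$a=0$, where the polynomials $y_k-a$ are reducible for $k\ge 2$.
\end{rem}

Here is the plan of the proof. In Section \ref{galois} we show that $y_k-a$ has full symmetric
Galois group for every $k\ge3$; the point is that its Galois group over $\Q_2$ is already doubly
transitive. Since the base of $\pi_N$ has positive genus for $N\ge4$, the Galois module $P_N[2]$ is
nevertheless not simple. In Section \ref{prym} we prove that it has a unique maximal submodule. By
induction on $N$, this reduces to a statement about divisibility by $2$ on the elliptic curve $J_3$,
which is established in Section \ref{third}. Theorem \ref{main} is proved in Section \ref{images},
and Theorem \ref{generic} in Section \ref{compl}.

\section{Galois groups of the branch points}
\label{galois}

In this section $k\ge3$ and $n=n_k$. The first lemma is proved by adjoining one root and showing
that the remaining factor is irreducible, a device used systematically by Abhyankar \cite{Abhyankar}.

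\begin{lem}
\label{twoadic}
If $a$ satisfies (A1), then $y_k-a$ has no multiple roots, and its Galois group over $\Q_2$ is
doubly transitive.
\end{lem}

\begin{proof}
Write $v=v_2$, and let $I$ be the ideal of elements of valuation at least $1/2$ in the valuation
ring of $\bar\Q_2$. Let $c\in\bar\Q_2$ be any root of $y_k-a$. Since $v(a)=-2$, we have $v(c)<0$.
Hence $v(y_j(c))=2^{j-1}v(c)$ for all $j$, and $v(c)=-2/n$. Put $b_j=2y_j(c)$. Then
$$v(b_j)=1-2^{j+1-k}.$$
In particular, $b_j\in I$ for $j\le k-2$, and $v(b_{k-2})=1/2$.

Put $\varepsilon=b_{k-1}-1$. From $b_{k-1}^2=4a-4c$ we get
$$v(\varepsilon^2+2\varepsilon)=v(4a-1-4c)=2-2/n>1.$$
If $v(\varepsilon)\le1/2$, the left-hand side would be $2v(\varepsilon)\le1$. So $v(\varepsilon)>1/2$.

Consider the monic polynomials $Y_j(T)=y_j(c+T)-y_j(c)$. They satisfy
$$Y_1=T,\qquad Y_{j+1}=Y_j^2+b_jY_j+T,$$
and so have integral coefficients for $j\le k$. By induction,
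$$Y_j\equiv T+T^2+T^4+\dots+T^{2^{j-1}}\pmod I\qquad (j\le k-1).$$
Since $b_{k-1}\equiv1\pmod I$, it follows that
$$Y_k\equiv Y_{k-1}^2+Y_{k-1}+T\equiv T^n\pmod I. \eqno(2)$$
The coefficient $d_j$ of $T$ in $Y_j$ satisfies $d_1=1$ and $d_{j+1}=1+b_jd_j$. Thus $d_{k-2}$ is a
unit and $v(d_{k-1}-1)=1/2$. Therefore
$$d_k=2+\varepsilon d_{k-1}+(d_{k-1}-1)$$
has valuation exactly $1/2$. In particular, $c$ is a simple root. Together with (2), this shows
that the Newton polygon of $Y_k(T)/T$ is a single segment, and that all its roots have valuation
$1/(2(n-1))$.

The field $\Q_2(c)$ has degree at most $n$, and its ramification index is divisible by $n/2$. So
this index is a power of $2$. Since $n-1$ is odd, each root of $Y_k(T)/T$ has degree at least $n-1$
over $\Q_2(c)$. Hence the stabilizer of $c$ is transitive on the other $n-1$ roots of $y_k-a$. This
holds for every root $c$, and $n\ge4$, so the group is doubly transitive.
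\end{proof}

\begin{lem}
\label{odd}
If $a$ satisfies (A1) and (A3), then the Galois group of $y_k-a$ over $\Q$ contains an odd permutation.
\end{lem}

\begin{proof}
Suppose that $p$ is odd and $v_p(a)$ is negative and odd. The Newton polygon shows that a root of
$y_k-a$ generates a totally and tamely ramified extension of $\Q_p$ of degree $n$. So inertia at
$p$ acts through a transitive cyclic group. Its generator is an $n$-cycle, which is odd.

Suppose that $a>2$. On $[0,\infty)$ the function $y_k$ increases from $0$ to $\infty$. If
$-2\le c\le0$, then $f_c$ maps $[c,-c]$ to itself, and $|y_k(c)|\le2$. If $c\le-2$, induction on
$j\ge2$ gives $y_j(c)\ge|c|$ and $y_j'(c)\le-3$; also $y_k(-2)=2$. Thus $y_k-a$ has exactly two real
roots. Complex conjugation is a product of $n/2-1$ transpositions, and $n/2-1$ is odd.
\end{proof}

\begin{thm}
\label{symmetric}
If $a$ satisfies (A1) and (A3), then for every $k\ge3$ the Galois group of $y_k-a$ over $\Q$ is
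$\Perm(\RR_k)\cong\Sn$.
\end{thm}

\begin{proof}
Call this group $\Gamma$. It contains an odd permutation, and by Lemma \ref{twoadic} it contains a
solvable doubly transitive subgroup, namely a decomposition group at $2$. This settles the case
$n=4$. Let $n=2^m$ with $m\ge3$.

By Burnside's theorem \cite[Theorem 4.1B]{DM}, either $\Gamma$ lies in the affine group
$\mathrm{AGL}_m(\F_2)$, or it is almost simple with transitive socle. The affine group is perfect and
so contains no odd permutation. Hence $\Gamma$ is almost simple. Guralnick \cite{Guralnick} proved that a
non-abelian simple group with a subgroup of index $n=2^m$ is either $\An$ or a group
$\mathrm{PSL}_d(\F_q)$ with $d$ prime and $n=(q^d-1)/(q-1)$.

In the second case $q$ is odd and $d=2$, because $n$ is even. The prime power $q=2^m-1$ is then a
prime, so $\Gamma\subset\mathrm{PGL}_2(\F_q)$, whose Sylow $2$-subgroups are dihedral. But a solvable
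doubly transitive group of degree $n$ contains an elementary abelian group of order $n\ge8$. This
contradiction shows that $\Gamma\supset\An$, and therefore $\Gamma=\Sn$.
\end{proof}

\begin{rem}
\label{sep}
Condition (A1) implies $4a+1\ne0$, so $y_2-a$ has no multiple roots either. Thus all the curves $X_N$ are defined.
\end{rem}

\section{The third pre-image curve}
\label{third}

From now until the end of Section \ref{images}, $a$ is admissible. We put $E=J_3$, and write
$\varphi_N:X_N\to X_3$ for the natural map. For $N\ge4$ and $c\in\RR_N$, let $\tilde R(c)\in X_N$ be
the corresponding ramification point of $\pi_N$, and let
$$R(c)=\pi_N(\tilde R(c))\in X_{N-1},\qquad Q(c)=\varphi_N(\tilde R(c))\in X_3.$$
These points are defined over $\Q(c)$. The coordinates of $Q(c)$ are $x_j=y_{N-j}(c)$ for $j=1,2,3$.

We first find a convenient equation for $X_3$. Put
$$s=a+\tfrac14,\qquad t=x_1+\tfrac12+x_2,\qquad z=2tx_3.$$
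The curve $X_2$ is the conic $(x_1+\frac12)^2-x_2^2=s$. Hence $x_1+\frac12-x_2=s/t$ and
$2x_2=t-s/t$, and the function field of $X_2$ is $\Q(t)$. Since
$x_3^2=x_2^2+x_2-x_1=x_2^2+\frac12-s/t$, the curve $X_3$ is given by
$$z^2=q(t),\qquad q(t)=t^4+(2-2s)t^2-4st+s^2. \eqno(3)$$

\begin{thm}
\label{nondiv}
For every $N\ge4$ there are $c_+,c_-\in\RR_N$ such that the class of the divisor $Q(c_+)-Q(c_-)$ does
not lie in $2E(\Q(c_+,c_-))$.
\end{thm}

Let $r$ be a prime as in (A2), so that $v_r(s)$ is positive and odd. Let $F$ be the maximal
unramified extension of $\Q_r$, and fix an embedding $\bar\Q\subset\bar F$. Modulo $r$ the conic
$X_2$ splits into two lines. The next lemma provides a branch point over each of them.

\begin{lem}
\label{points}
Let $N\ge4$. There are an extension $L/F$ of odd degree and roots $c_+,c_-\in L$ of $y_N-a$ such that
$$v_r(t(Q(c_+)))=v_r(s),\qquad v_r(t(Q(c_-)))=0.$$
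\end{lem}

We prove Lemma \ref{points} after deducing the theorem from it.

\begin{proof}[Proof of Theorem \ref{nondiv}]
Take $L$ and $c_\pm$ as in Lemma \ref{points}, and put $Q_\pm=Q(c_\pm)$. Let $w$ be the valuation of
$L$ with value group $\Z$. Then $w(s)$ is positive and odd. Modulo $r$ we have
$$q(t)\equiv t^2(t^2+2),\qquad s^{-2}q(s\tau)\equiv2\tau^2-4\tau+1.$$
Each of the two quadratic polynomials here has distinct nonzero roots in $\bar\F_r$. By Hensel's
lemma, $q$ has four roots $t_1,t_2,t_3,t_4\in F$ with
$$w(t_1)=w(t_2)=w(t_1-t_2)=w(s),\qquad w(t_3)=w(t_4)=w(t_3-t_4)=0.$$
Consider the function
$$u=(t-t_1)(t-t_3)\in L(X_3).$$
By (3), $\dv(u)=2D$ for an $L$-rational divisor $D$. By Theorem \ref{symmetric}, $c_\pm$ has degree
$n_N$ over $\Q$, so $x_3(Q_\pm)=y_{N-3}(c_\pm)\ne0$. Hence $z(Q_\pm)\ne0$, and $Q_\pm$ is outside the
support of $D$. By (3), the sum $\sum_i w(t-t_i)$ is even at both points $Q_\pm$.

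At $Q_-$ we have $w(t)=0$. So $w(t-t_1)=w(t-t_2)=0$, and one of $w(t-t_3)$, $w(t-t_4)$ is $0$. The
other is then even, and $w(u(Q_-))$ is even.

At $Q_+$ we have $w(t)=w(s)$. So $w(t-t_3)=w(t-t_4)=0$, and one of $w(t-t_1)$, $w(t-t_2)$ equals
$w(s)$. The other is then odd as well, and $w(u(Q_+))$ is odd.

Thus $u(Q_+)/u(Q_-)$ is not a square in $L$. Now suppose that the class of $Q_+-Q_-$ lies in $2E(L)$.
Since $X_3(L)\ne\emptyset$, we may write $Q_+-Q_-=2\Delta+\dv(h)$, where $h\in L(X_3)$ and $\Delta$
is an $L$-rational divisor disjoint from $D$. Weil reciprocity gives
$$u(Q_+)/u(Q_-)=u(\Delta)^2h(D)^2,$$
a contradiction. It remains to note that $\Q(c_+,c_-)\subset L$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{points}]
Consider the monic polynomials
$$g_\pm=y_{N-1}+\tfrac12\pm y_{N-2}=(y_{N-2}\pm\tfrac12)^2+c+\tfrac14\in\Z_r[c].$$
We have
$$y_N-a=g_+g_--s,\qquad t(Q(c))=g_+(c)\quad\text{for }c\in\RR_N. \eqno(4)$$
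Neither $g_+$ nor $g_-$ is a square in $\bar\F_r[c]$. Indeed, otherwise $c+\frac14$ would be a
difference $B^2-A^2$ with $A,B$ monic of the same degree $2^{N-3}\ge2$, and so would be divisible by $B+A$.
As $\deg g_\pm$ is even, the reduction of $g_\pm$ has at least two distinct roots of odd multiplicity.

A common root of the two reductions satisfies $y_{N-2}=0$ and $y_{N-1}=-\frac12$, and therefore
equals $-\frac12$. So we may choose roots $\gamma_\pm\in\bar\F_r$ of $g_\pm$, of odd multiplicity,
with $g_\mp(\gamma_\pm)\ne0$. By (4), each $\gamma_\pm$ is a root of odd multiplicity of the reduction
of $y_N-a$. By Hensel's lemma, the roots of $y_N-a$ that reduce to $\gamma_\pm$ are the roots of a
polynomial $h_\pm\in F[c]$ of odd degree.

Choose a root $c_+$ of $h_+$ of odd degree over $F$, and then a root $c_-$ of $h_-$ of odd degree
over $F(c_+)$. Put $L=F(c_+,c_-)$. Both $g_+(c_-)$ and $g_-(c_+)$ are units, and
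$g_+(c_+)g_-(c_+)=s$. The assertion now follows from (4).
\end{proof}

\section{Points of order two on Prym varieties}
\label{prym}

For $k\ge3$ let $H_k$ be the {\sl heart} of the permutation module $\F_2^{\RR_k}$. Its elements are
the subsets of $\RR_k$ of even cardinality, taken up to complement, and addition is symmetric
difference. It has dimension $n_k-2$ and is an absolutely simple $\Perm(\RR_k)$-module, faithful for
$k\ge4$; see \cite{Mortimer}. By Theorem \ref{symmetric}, the $H_k$ are absolutely simple
$\Gal(\Q)$-modules. Having different dimensions, they are pairwise non-isomorphic. In this section
all submodules are $\Gal(\Q)$-submodules.

Let $N\ge3$ and write $\pi=\pi_N$. Since $\pi$ is ramified, $\pi^*:J_{N-1}\to J_N$ is injective, and
the kernel of $\pi_*:J_N\to J_{N-1}$ is connected and equals $P_N$ \cite[\S3]{Mumford}. Put
$$M_N=\pi^*J_{N-1}[2].$$
The maps $\pi^*$ and $\pi_*$ are adjoint for the Weil pairings. So $P_N[2]$ is the orthogonal
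complement of $M_N$ in $J_N[2]$, and $J_N[2]/P_N[2]\cong J_{N-1}[2]$. The following description is due
to Mumford \cite[\S3]{Mumford}; we recall the proof.

\begin{lem}
\label{mumford}
Every element of $P_N[2]$ is the class of a divisor
$$\sum_{c\in S}\tilde R(c)-\pi^*D,$$
where $S\subset\RR_N$ has even cardinality and $2D$ is linearly equivalent to $\sum_{c\in S}R(c)$.
Sending this class to $S$ gives an exact sequence of Galois modules
$$0\to M_N\to P_N[2]\to H_N\to0. \eqno(5)$$
\end{lem}

\begin{proof}
Such classes are killed by $2$ and by $\pi_*$, and form a subgroup of $P_N[2]$. If one of these
divisors is the divisor of a function, that function is invariant or anti-invariant under the
covering involution. Accordingly $S=\emptyset$ or $S=\RR_N$, and the function $x_N$ realizes the
second case. So the subgroup is an extension of $H_N$ by $M_N$. Its dimension is
$2\dim J_{N-1}+n_N-2=2\dim P_N$, hence it is all of $P_N[2]$.
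\end{proof}

\begin{rem}
\label{factors}
By (5), $E[2]\cong H_3$. By induction, all composition factors of $J_N[2]$ are among
$H_3,\dots,H_N$. Hence $H_N$ occurs exactly once in $P_N[2]$, and the other composition factors of
$P_N[2]$ are among $H_3,\dots,H_{N-1}$.
\end{rem}

\begin{thm}
\label{local}
For every $N\ge3$:
\begin{itemize}
\item[(i)] every proper submodule of $P_N[2]$ lies in $M_N$;
\item[(ii)] the only simple submodule of $J_N[2]$ is $\varphi_N^*E[2]$.
\end{itemize}
\end{thm}

\begin{proof}
For $N=3$ both assertions say that $E[2]$ is simple. Let $N\ge4$ and assume (ii) for $N-1$. Taking
orthogonal complements, we see that every proper submodule of $J_{N-1}[2]$ is killed by
$(\varphi_{N-1})_*$.

(i) Suppose that $W$ is a proper submodule of $P_N[2]$ not contained in $M_N$. Since $H_N$ is simple,
$W$ maps onto $H_N$. Hence $W\cap M_N=\pi^*W_0$ for a proper submodule $W_0$ of $J_{N-1}[2]$.

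Take $c_\pm$ as in Theorem \ref{nondiv} and put $K=\Q(c_+,c_-)$. By Lemma \ref{mumford}, $W$ contains
an element
$$\xi=[\tilde R(c_+)-\tilde R(c_-)]-\pi^*\delta,\qquad
\delta\in J_{N-1}(\bar\Q),\quad 2\delta=[R(c_+)-R(c_-)].$$
For $\sigma\in\Gal(K)$ we have $\xi-\sigma\xi=\pi^*(\sigma\delta-\delta)\in W\cap M_N$. So
$\sigma\delta-\delta$ lies in $W_0$ and is killed by $(\varphi_{N-1})_*$. It follows that
$(\varphi_{N-1})_*\delta\in E(K)$. Twice this point is $[Q(c_+)-Q(c_-)]$, which contradicts
Theorem \ref{nondiv}.

(ii) Let $W$ be a simple submodule of $J_N[2]$. Suppose that $W\not\subset P_N[2]$. Then $W$ is not
orthogonal to $M_N$. The Weil pairing gives a homomorphism from $P_N[2]$ onto the simple module
dual to $W$, and it is nonzero on $M_N$. Its kernel is a maximal submodule of $P_N[2]$ different from
$M_N$, contrary to (i).

So $W\subset P_N[2]$. By (5), $P_N[2]$ is not simple, and therefore $W\subset M_N$ by (i). The
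induction hypothesis gives $W=\pi^*\varphi_{N-1}^*E[2]=\varphi_N^*E[2]$.
\end{proof}

We now pass from the centralizer of the Galois action on torsion points to the endomorphism ring,
as in \cite{ZarhinMRL} and \cite[\S\S2--3]{ZarhinMZ}.

\begin{cor}
\label{overQ}
For every $N\ge3$ we have $\End_{\Gal(\Q)}(P_N[2])=\F_2$ and $\End_\Q(P_N)=\Z$.
\end{cor}

\begin{proof}
An endomorphism $\theta$ of the Galois module $P_N[2]$ preserves its radical $M_N$ and induces a
scalar on $H_N$. After subtracting this scalar we may assume that the image of $\theta$ lies in
$M_N$. If $\theta\ne0$, then $\ker\theta\subset M_N$ by Theorem \ref{local}(i), so $H_N$ is a
quotient of the image of $\theta$. This is impossible by Remark \ref{factors}. The first assertion
follows. Since $\End_\Q(P_N)\otimes\F_2$ embeds into $\End_{\Gal(\Q)}(P_N[2])$, the ring
$\End_\Q(P_N)$ has rank one.
\end{proof}

\section{Images of Galois representations}
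\label{images}

Because $H_N$ has multiplicity one, a $3$-cycle on $\RR_N$ gives rise to an automorphism of
$V_2(P_N)$ that fixes a subspace of codimension $2$. Large monodromy is often deduced from such
elements; see, for instance, \cite[Ch. 1]{Katz}. We give a direct argument that needs no lower bound
on the dimension.

\begin{thm}
\label{big}
Let $A$ be a polarized abelian variety over a number field $K$ with $\End_K(A)=\Z$, and let $G$ be
the image of $\Gal(K)$ in $\GSp(V_2(A))$. Suppose that $G$ has a closed normal subgroup $G_1$ with a
continuous surjection $G_1\to\An$, $n\ge8$, whose kernel is a pro-$2$ group. Let $\CC$ be the set
of elements of order $3$ in $G_1$ that map to $3$-cycles. Suppose that the fixed space of each element of $\CC$ has
codimension $2$ in $V_2(A)$. Then $G$ is Zariski dense in $\GSp(V_2(A))$.
\end{thm}

\begin{proof}
Put $V=V_2(A)\otimes\bar\Q_2$, with symplectic form $\langle\,,\rangle$. By Faltings \cite{Faltings},
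for every finite extension $K'/K$ the $\Gal(K')$-module $V_2(A)$ is semisimple, with commutant
$\End_{K'}(A)\otimes\Q_2$. Hence $V$ is an irreducible $G$-module, and the Zariski closure of $G$ is
reductive. Let $\gl\subset\End(V)$ be its Lie algebra. Then $V$ is a semisimple $\gl$-module, and the
trace form is nondegenerate on $\gl$. The algebra $\gl$ does not consist of scalars, since otherwise
$\End(A)$ would have rank $(2\dim A)^2$, which is impossible in characteristic zero. The multiplier of $G$
is the cyclotomic character, which has infinite image. So it suffices to prove that $\gl\supset\spl(V)$.

We identify $\spl(V)$ with $\Sym^2V$, letting the product $vw$ act by
$x\mapsto\langle x,v\rangle w+\langle x,w\rangle v$. Let $\omega$ be a primitive cube root of unity. An
element of $\CC$ has multiplier $1$, since $\omega\notin\Q_2$, and has $\omega$ and $\omega^2$ as simple
eigenvalues.

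{\sl Step 1. The closed subgroup $G_2$ generated by $\CC$ is irreducible on $V$.}
By the Sylow theorems for profinite groups, every $3$-cycle lifts to $\CC$. So $G_2$ maps onto $\An$
with pro-$2$ kernel, and two elements of $\CC$ with the same image are conjugate under this kernel. All
$3$-cycles are conjugate in $\An$, so $\CC$ is a single conjugacy class of $G_2$. It is also stable
under conjugation by $G$, because the kernel of $G_1\to\An$ is the largest normal pro-$2$ subgroup of $G_1$
and $\mathrm{Aut}(\An)=\Sn$.

The $G_2$-invariants form a proper $G$-stable subspace of $V$, and so vanish. Let $W\ne0$ be
$G_2$-stable. Some $g\in\CC$ acts nontrivially on $W$, so $W$ contains the $\omega$-eigenline of $g$ or
of $g^{-1}$. It then contains the $\omega$-eigenlines of all elements of $\CC$. These span a $G$-stable
subspace, so $W=V$.

{\sl Step 2. For $g\in\CC$, the sum $\ml(g)$ of the $\omega$- and $\omega^2$-eigenspaces of
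$\mathrm{Ad}(g)$ on $\gl$ is nonzero and is spanned by nilpotent operators.}
If $\ml(g)=0$, then $G_2$ centralizes $\gl$, and by Step 1 $\gl$ consists of scalars. So $\ml(g)\ne0$.
Let $e$ and $f$ be eigenvectors of $g$ for $\omega$ and $\omega^2$, and let $V'$ be its fixed space.
An $\omega$-eigenvector of $\mathrm{Ad}(g)$ in $\gl$ lies in $\spl(V)$ and has the form $ev+\lambda f^2$
with $v\in V'$ and $\lambda\in\bar\Q_2$. This operator sends $V'$ to multiples of $e$, sends $e$ to a
multiple of $f$ and $f$ to a multiple of $v$, and kills $v$. So it is nilpotent. The case of $\omega^2$ is
symmetric.

{\sl Step 3. The $\gl$-module $V$ is isotypic.}
The group $G$ permutes the isotypic components transitively. If $g\in\CC$ moves a component $U$, then
$\omega$ has multiplicity $\dim U$ on $U\oplus gU\oplus g^2U$. All components are then lines, and
$\gl$ contains no nonzero nilpotent operator, contrary to Step 2. So $G_2$ preserves each component,
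and Step 1 applies.

{\sl Step 4. The algebra $\gl$ contains an operator $\mathrm{diag}(1,-1,0,\dots,0)$.}
A Sylow $3$-subgroup of the preimage in $G_1$ of $\langle(123),(456)\rangle$ is generated by commuting
elements $g_1,g_2\in\CC$ lying over $(123)$ and $(456)$. Since such Sylow subgroups are conjugate under
the pro-$2$ kernel, some lift $\tau\in G_1$ of $(45)(78)$ normalizes $\langle g_1,g_2\rangle$. It
centralizes $g_1$ and inverts $g_2$.

Let $e_i,f_i$ be eigenvectors of $g_i$ for $\omega,\omega^2$. The symplectic operator $g_2$ acts on
$e_1$ and $f_1$ by mutually inverse scalars, and these equal $1$ because $g_2\ne g_1^{\pm1}$. So the
planes spanned by $e_1,f_1$ and by $e_2,f_2$ are orthogonal. Each of the four characters of
$\langle g_1,g_2\rangle$ that are nontrivial on both generators occurs exactly once in $\spl(V)$, with
eigenvectors
$$e_1e_2,\quad f_1f_2,\quad e_1f_2,\quad f_1e_2. \eqno(6)$$

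Suppose that $\gl$ contains none of them. Then $\ml=\ml(g_2)$ commutes with $g_1$, and so preserves
the line through $e_1$. By Step 2 it kills $e_1$. Put $\al=\ml+[\ml,\ml]$. If $\mathfrak z$ is the
centralizer of $g_2$ in $\gl$, then $\gl=\mathfrak z\oplus\ml$ and $[\mathfrak z,\ml]\subset\ml$. Hence
$[\mathfrak z,\al]\subset\al$ and $[\ml,\gl]\subset\al$, so $\al$ is an ideal of $\gl$. The vectors killed by
$\al$ form a $\gl$-submodule containing $e_1$. By Step 3, $\al$ kills $V$, which contradicts $\ml\ne0$.

So $\gl$ contains one of the operators (6). Using $\mathrm{Ad}(\tau)$ and the nondegeneracy of the
trace form, we see that it contains all four. Let $h_i$ act as $1$ on $e_i$, as $-1$ on $f_i$, and as $0$
on their orthogonal complement. The brackets $[e_1e_2,f_1f_2]$ and $[e_1f_2,f_1e_2]$ are nonzero
multiples of $h_1+h_2$ and $h_1-h_2$. Thus $h_1\in\gl$.

{\sl Step 5. Conclusion.}
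Since $h_1$ has a simple eigenvalue, the isotypic $\gl$-module $V$ is irreducible. Let $V'=\ker h_1$,
and let $\gl=\bigoplus_j\gl_j$ be the decomposition into eigenspaces of $\mathrm{ad}(h_1)$. The line
through $f_1$ is stable under $\gl_j$ for $j\le0$. By the Poincar\'e--Birkhoff--Witt theorem, $f_1$
generates $V$ under $\bigoplus_{j>0}\gl_j$, and comparing eigenvalues of $h_1$ gives $V'=\gl_1f_1$.
Now $\gl_1\subset e_1V'$, and the operator $e_1v$ sends $f_1$ to $\langle f_1,e_1\rangle v$. Hence
$\gl_1=e_1V'$, and in the same way $\gl_{-1}=f_1V'$.

For $v,w\in V'$ with $\langle v,w\rangle\ne0$, the brackets $[e_1v,e_1w]$ and $[f_1v,f_1w]$ are nonzero
multiples of $e_1^2$ and $f_1^2$. For all $v,w\in V'$, the bracket $[e_1v,f_1w]$ is a nonzero multiple of $vw$
modulo the line through $h_1$. So $\gl$ contains all of $\Sym^2V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The polynomials $y_k-a$ have no multiple roots by Lemma \ref{twoadic} and Remark \ref{sep}. We claim
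that for each $k\ge3$ the image $G$ of $\Gal(\Q)$ in $\GSp(V_2(P_k))$ is Zariski dense.

Let $k=3$. In the notation of the proof of Theorem \ref{nondiv}, the cross-ratio
$$\frac{(t_1-t_2)(t_3-t_4)}{(t_1-t_3)(t_2-t_4)}$$
has positive $r$-adic valuation. So the $j$-invariant of $E=P_3$ is not integral, and $E$ has no
complex multiplication. The claim follows from Serre's open image theorem \cite[Ch. IV]{Serre}.

Let $k\ge4$ and $n=n_k\ge8$. The action on $H_k$ gives a surjection $G\to\Sn$. The elements of $G$
that act trivially on all other composition factors of $P_k[2]$ form an open normal subgroup. By Remark
\ref{factors}, its index is at most
$$n_3!\cdots n_{k-1}!\le(n-4)!.$$
Its image in $\Sn$ is therefore a nontrivial normal subgroup, and contains $\An$. Let $G_1$ be the
preimage of $\An$ in this open subgroup. The kernel of $G_1\to\An$ acts trivially on all composition
factors of $P_k[2]$, so it is a pro-$2$ group.

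Let $g\in G_1$ have order $3$ and map to a $3$-cycle. The idempotent $(1+g+g^2)/3$ acts on $T_2(P_k)$.
So the codimension of the fixed space of $g$ in $V_2(P_k)$ is the sum of the corresponding codimensions
in the composition factors of $P_k[2]$. Only $H_k$ contributes, and it occurs once. Its contribution
is $2$, because the composition factors of $\F_2^{\RR_k}$ are $H_k$ and two trivial modules. Now
Corollary \ref{overQ} and Theorem \ref{big} prove the claim.

Every endomorphism of $P_k$ commutes with an open subgroup of $G$, and hence acts on $V_2(P_k)$ as a
scalar. So $\End(P_k)=\Z$. The $P_k$ have different dimensions, and (i) follows.

The Lie algebra of the Zariski closure of the image of $\Gal(\Q)$ in $\GG_{N,2}$ is reductive. Its derived
algebra projects onto each of the simple algebras $\spl(V_2(P_k))$, $3\le k\le N$. These are pairwise
non-isomorphic, so it is their direct sum. Since the multiplier has infinite image, the closure is
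$\GG_{N,2}$.

By Deligne \cite{Deligne}, the identity component of an $\ell$-adic monodromy group lies in the
Mumford--Tate group over $\Q_\ell$. The latter respects (1) and the polarizations, so it lies in
$\GG_{N,\ell}$. The Mumford--Tate conjecture for $J_N$ thus holds for $\ell=2$. By Larsen and Pink
\cite[Theorem 4.3]{LP}, if it holds for one prime then it holds for all. So the Galois image is Zariski dense in
$\GG_{N,\ell}$ for every $\ell$. Finally, by Bogomolov \cite{Bogomolov} it is open in the group of
$\Q_\ell$-points of its Zariski closure. This proves (ii).
\end{proof}

\section{Complements}
\label{compl}

\begin{proof}[Proof of Theorem \ref{generic}]
Let $U\subset\mathbb A^1_\Q$ be the complement of the critical values of $y_2,\dots,y_N$. For $k\le N$ the
curves $X_k(a)$ form a smooth projective family over $U$; see the projective model in \cite[\S4]{FHS}.
The Tate modules of the jacobians give a representation
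$$\rho:\pi_1(U)\to\GG_{N,2}(\Q_2).$$
Its image contains the Galois image at the point $a=9/4$, and so is open by Corollary \ref{integers}.

If $a$ is transcendental, then $\Gal(\Q(a))$ maps onto $\pi_1(U)$. For algebraic $a$ we use a theorem of
Cadoret and Tamagawa \cite[Theorem 1.1]{CT}. Applied to the $\ell$-adic Tate module of an abelian scheme
over a smooth curve over a number field, it says that the Galois image at a closed point is open in the
image of the fundamental group for all but finitely many points of degree at most $D$.

So for transcendental $a$, and for all but finitely many $a$ of degree at most $D$, the image of
$\Gal(\Q(a))$ is open in $\GG_{N,2}(\Q_2)$. As before, this implies $\End(P_k)=\Z$ for $3\le k\le N$.
\end{proof}

\begin{cor}
Let $a$ be admissible and $N\ge3$. Then $J_N$ has geometric Picard number $N-2$. On every power of
$J_N$, the rings of Hodge classes and of Tate classes are generated by divisor classes. In particular, the
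Hodge and Tate conjectures hold for all these powers.
\end{cor}

\begin{proof}
The N\'eron--Severi group tensored with $\Q$ is the space of Rosati-symmetric elements of
$\End(J_N)\otimes\Q\cong\Q^{N-2}$, and a positive involution of this algebra is trivial. By Theorem
\ref{main}(ii), Hodge and Tate classes on a power of $J_N$ are invariants of a product of symplectic
groups in the exterior algebra of a sum of their standard representations. By the first fundamental
theorem of invariant theory, these invariants are generated in degree $2$. In degree $2$ they are
spanned by divisor classes, by the Lefschetz $(1,1)$ theorem and by \cite{Faltings}, respectively.
\end{proof}

\end{document}
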